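\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\p}{\partial}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\medbreak\noindent{\bf Proof.} }{\hfill$\Box$\medbreak}

\begin{document}

\title{Reduction of the general isomonodromy problem\\ to Poincar\'e rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Woodhouse's dual form of the isomonodromy problem, a pole of order
$k$ gives rise to Jordan blocks of size $k$, and the irregular
deformation parameters lie in their nilpotent parts. We show that blocks
of size two, with constant nilpotent part, are always enough, and that
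blocks of size one are not. The reason is that every isomonodromy
problem, on a curve of any genus and with singularities of any formal
type, embeds algebraically in the problem for
$\rd y/\rd x=(J+\sum A_i/(x-\lambda_i))y$, where $J$ is a constant
involution and only the simple poles move.
\end{abstract}

\subsection*{Introduction}

Let $A(x)$ be a square matrix of rational functions. Jimbo, Miwa, and
Ueno (1981) found the deformations of
\begin{equation}
\frac{\rd y}{\rd x}=Ay \label{sys}
\end{equation}
that preserve its monodromy and Stokes data, under the assumption that
the leading coefficient at each pole is generic. There are two kinds of
deformation parameter. The first are the positions of the poles. The
second, the {\em irregular} parameters, are the coefficients of the
exponents $q$ in the factors $\re^{q}$ of the formal solutions.

Building on Harnad (1994) and Dubrovin (1996), Woodhouse (2007) showed
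that the deformation equations are equivalent to
\begin{equation}
\rd b+[\beta,b]=0,\qquad [\beta,a]=[b,\rd a]\,, \label{weq}
\end{equation}
with algebraic constraints on $b$. These equations govern the larger
system
\begin{equation}
z\frac{\rd v}{\rd z}+(az+b)v=0\,. \label{wsys}
\end{equation}
The complexity of (\ref{sys}) is now hidden in $a$. A pole of order $k$
produces Jordan blocks of size $k$, and the irregular parameters vary
their nilpotent parts. The singularity at $z=\infty$ is in general
ramified.

Yamakawa (2011, 2016) extended the equivalence to all unramified
singularities with non-resonant residues, and Boalch (2012) extended
Harnad's duality in a different direction. The Jordan blocks are central
to the work of Kawakami and Mano (2019) on flat structures. More recent
work on duality includes Dou\c{c}ot (2021), on formal data, and
Alameddine and Marchal (2024) and Eper and Szab\'o (2025), on the
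Painlev\'e cases. As far as we know, the existing general constructions
all leave a pole of high order visible in the dual system, as a large
Jordan block, as ramification, or as another pole of high order.

We shall show that it can be removed. Our target is the system
\begin{equation}
\frac{\rd y}{\rd x}=\Bigl(J+\sum_i\frac{A_i}{x-\lambda_i}\Bigr)y,\qquad
J=\begin{pmatrix}1_m&0\\0&-1_m\end{pmatrix}, \label{target}
\end{equation}
in which the $\lambda_i$s are the only deformation parameters. Its
deformation equations are
\begin{equation}
\rd A_i+[\Gamma,A_i]=[J,A_i]\,\rd\lambda_i
+\sum_{j\neq i}[A_j,A_i]\,\rd\log(\lambda_i-\lambda_j),\qquad
[\Gamma,J]=0\,, \label{jmms}
\end{equation}
where the 1-form $\Gamma$ allows for gauge transformations independent
of $x$. These are the equations of Jimbo, Miwa, M\^ori, and Sato (1980).
They differ from Schlesinger's by one linear term with constant
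coefficients.

We start from a {\em system} on an algebraic curve of any genus. Its
singularities may be ramified and resonant, and it may be reducible. Its
{\em type} consists of the curve, the singular points, and the
exponents; that is, of the deformation parameters. The definitions are
given in the next section. They include the problem of Jimbo, Miwa, and
Ueno as it stands, and it is shown in the Appendix that they include
every flat meromorphic family, locally and up to a meromorphic gauge
transformation. The main result is the following.

\begin{proposition}\label{main}
For each type there are algebraic functions $\lambda_i$ of the
deformation parameters, and a functor from the systems of that type to
systems of the form (\ref{target}), with the following properties.
\begin{itemize}
\item[(i)] It is fully faithful. In particular, two systems are
isomorphic if and only if their images are conjugate.
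\item[(ii)] A system satisfies its deformation equations if and only if
its image satisfies (\ref{jmms}).
\item[(iii)] Up to isomorphism, each of the two systems depends
algebraically on the other and on the deformation parameters.
\end{itemize}
\end{proposition}

Thus all the irregular parameters, and the moduli of the curve, become
positions of simple poles. No limit is taken, as it is when an irregular
problem is obtained by confluence. On the dual side, we have two further
forms.

\begin{proposition}\label{forms}
Proposition \ref{main} remains true when (\ref{target}) and (\ref{jmms})
are replaced by either of the following.
\begin{itemize}
\item[(a)] The system
$$
\frac{\rd v}{\rd z}+\Bigl(a+\frac{b_+}{z-1}+\frac{b_-}{z+1}\Bigr)v=0,
$$
where $a$ is diagonal and $2b_\pm$ are projections, with the equations
$$
\rd b_\pm+[\beta\pm\rd a,b_\pm]=0,\qquad[\beta,a]=[b_++b_-,\rd a]\,.
$$
\item[(b)] The system (\ref{wsys}) with the equations (\ref{weq}), where
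$b^2=0$ and $a$ is the direct sum of a diagonal matrix and a constant
matrix $a_0$ with $a_0^2=0$.
\end{itemize}
In both cases the eigenvalues of $a$ are algebraic functions of the
deformation parameters.
\end{proposition}

Part (b) is Woodhouse's theorem for any genus and any formal type, with
Jordan blocks of size at most two and with only the eigenvalues of $a$
varying. This size is the least possible.

\begin{proposition}\label{sharp}
Proposition \ref{main} is false with $J=0$, and Proposition
\ref{forms}(b) is false with $a_0=0$, however large the matrices are
allowed to be. Both fail for the second Painlev\'e equation.
\end{proposition}

As in Woodhouse's theorem, we obtain special solutions of a larger
system, in which $a$ generally has repeated eigenvalues. We do not try
to minimize the size of the matrices, and we do not compare symplectic
forms or $\tau$-functions.

The idea of the proof is to replace the Laplace transform that underlies
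duality by
$$
y\mapsto\int y(x)\,\re^{-zf(x)}\,\rd x\,,
$$
where the rational function $f$ has poles of the same order $r$ as the
exponents. The leading terms in $q-zf$ cancel at one value of $z$, and
generically leave there an unramified exponent of order $r-1$. The
critical points of $f$ contribute only exponents linear in $z$. So the
Poincar\'e rank falls by one, and the step can be repeated. When the
exponents are ramified, the same step reduces the ramification.

The step is a direct image followed by Harnad's duality, and each of
these has a history. Turrittin's (1963) reduction of rank is a direct
image under a power of $x$; see also Lutz (1972). It gives a pole of
order two, but in general with ramified exponents. Coverings are used to
relate isomonodromy problems by Diarra and Loray (2015), among others,
and critical values appear as deformation parameters in Dubrovin (1996).
Twists and Fourier transforms are iterated in the algorithm of Katz,
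Deligne, and Arinkin for rigid connections (Arinkin 2010). What is new
here is that the combination reduces every type to (\ref{target}), while
keeping the bundle trivial and losing neither the original system nor
its deformations.

\subsection*{Systems and their deformations}

We work with algebraically closed fields $\C\subset k\subset K$ and a
derivation $\p$ of $K$ that vanishes on $\C$. For a family over a
connected deformation manifold $\cD$, we take $K$ to be the algebraic
closure of the field of meromorphic functions on $\cD$, and $k$ to be
that of the subfield generated by the deformation parameters. We take
$\p$ to be each coordinate vector field in turn. A statement over $K$
then holds locally on a dense open subset of $\cD$. One can also take
$K$ to be the algebraic closure of the field of rational functions on
the phase space of Jimbo, Miwa, and Ueno, and so treat all generic
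solutions at once.

The meaning of (iii) is that, for every algebraically closed field $K'$
between $k$ and $K$, the original bundle and connection can be defined
over $K'$ if and only if the image can.

Let $C$ be a smooth connected projective curve over $K$ and let $x$ be a
local coordinate at a point. A {\em block} of {\em index} $e$ and
{\em exponent} $q\in K((\xi))$, where $\xi^e=x$, is a free
$K[[\xi]]$-module $L$ of finite rank, with a connection on $L[\xi^{-1}]$
such that
\begin{equation}
\theta=\xi\Bigl(\nabla_\xi+\frac{\rd q}{\rd\xi}\Bigr) \label{theta}
\end{equation}
preserves $L$. Only the polar part of $q$ matters. The {\em slope} is
the order of the pole of $q$ in $\xi$, divided by $e$. If $q$ has no
pole, then we put $q=0$ and call the block {\em logarithmic}. A sum of
logarithmic blocks is a logarithmic block of index one.

\begin{definition}
A {\em system} on $C$ is a vector bundle $V$ with $H^0(V)=H^1(V)=0$, a
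meromorphic connection $\nabla$ on $V$, and a decomposition of the
completed stalk of $V$ at each pole as a direct sum of blocks. A
{\em morphism} is a horizontal bundle map.

A {\em type} consists of a curve, a finite set $Z$ of its points, and a
finite list of pairs $(e,q)$ at each point of $Z$, all defined over $k$.
A system has this type if its poles lie in $Z$ and the indices and
exponents of its blocks are taken from the lists.
\end{definition}

At an ordinary point, the completed stalk is a single logarithmic block.
On $\PP$, the condition on cohomology says that $V(\infty)$ is trivial.
In a global frame of $V(\infty)$, we have $\nabla=\rd-A\,\rd x$, and
morphisms are constant matrices. We use this frame at infinity as well,
since multiplying a stalk by a power of the local coordinate affects
none of our conditions.

Let $E$ be the space of rational sections of $V$. For nonconstant
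$x\in K(C)$, let $\p_{(x)}$ be the extension of $\p$ to $K(C)$ that
annihilates $x$. A {\em deformation} is an additive map
$\delta_x:E\to E$ that commutes with $\nabla_x$ and obeys the Leibniz
rule with respect to $\p_{(x)}$. For another coordinate $\tilde x$,
rational or formal, we put
$\delta_{\tilde x}=\delta_x+(\p_{(\tilde x)}x)\nabla_x$. In particular,
$$
\delta_{x-c}=\delta_x+(\p c)\nabla_x\,.
$$
On $\PP$ we have $\delta_x=\p+\Omega$, where $\Omega$ is rational in
$x$, and the commutation condition is
\begin{equation}
\p A+\frac{\rd\Omega}{\rd x}+[\Omega,A]=0\,. \label{flat}
\end{equation}

\begin{definition}
A deformation is {\em normal} at a point with local coordinate $x$ if
$\delta_x+\p q$ preserves the completed stalk of $V$. Here $\p q$ acts
on each block as the series obtained by applying $\p$ to the
coefficients of its exponent. A system {\em satisfies the deformation
equations} if it has a deformation that is normal everywhere.
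\end{definition}

A change of local coordinate adds to $\delta_x+\p q$ a holomorphic
multiple of $\theta$ on each block, so normality does not depend on the
coordinate.

In the problem of Jimbo, Miwa, and Ueno, each simple pole is a
logarithmic block. At an irregular pole, the formal diagonalizing gauge
transformation $g$ gives a decomposition into blocks of rank one and
index one. Normality says that the singular part of $\Omega$, with the
local coordinate held fixed, is that of
$-g\,{\rm diag}(\p q)\,g^{-1}$. This is their prescription. So our
deformation equations are theirs, up to gauge transformations
independent of $x$.

We shall often use a standard fact from the formal theory (Levelt 1975).
Over the field of Puiseux series in $x$, a block splits into pieces whose
exponents are the polar parts of $q(\omega\xi)$, where $\omega^e=1$.
\begin{quote}
(F) A horizontal linear map between two formal connections with no
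exponent in common is zero.
\end{quote}
It follows that a deformation preserves any horizontal decomposition
into summands with no exponent in common, because its off-diagonal
components are linear and horizontal.

\subsection*{Twists and direct images}

Call a functor from the systems of one type to those of another an
{\em embedding} if it is fully faithful, if it has property (iii), and
if a system satisfies the deformation equations exactly when its image
does. A composite of embeddings is an embedding.

The simplest example is the {\em twist} by $g\in k(C)$, which replaces
$\nabla$, $\delta_x$, and $q$ by $\nabla-\rd g$, $\delta_x-\p_{(x)}g$,
and $q+g$.

Next let $f\in k(C)$ be nonconstant. The direct image $f_*V$ has the
same cohomology as $V$ and the same space $E$ of rational sections, now
regarded as a vector space over $K(f)$. Its completed stalk at a point is
the sum of those of $V$ at the preimages. A block of index $e$ at a point
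where $f$ has multiplicity $r$ becomes a block of index $re$, with the
same exponent. So $f_*V$ is a system on $\PP$, with poles only in $f(Z)$
and at the critical values of $f$.

Let $F$ be the algebraic closure of $K(f)$ in the field of Puiseux
series in $1/f$. A {\em branch} is a $K(f)$-embedding
$\sigma:K(C)\to F$. We have
$$
F\otimes_{K(f)}E=\bigoplus_\sigma E_\sigma\,,
$$
where $h\in K(C)$ acts on $E_\sigma$ as $\sigma(h)$. Each branch lies at
a pole of $f$, and expresses the exponents listed there as Puiseux
series in $1/f$. We say that $f$ {\em separates} the type if no two
branches have an exponent in common.

\begin{proposition}\label{push}
If $V$ satisfies the deformation equations, then so does $f_*V$. If $f$
separates the type, then $f_*$ is an embedding. If in addition
$\deg f\geq2$, then $f_*V$ has no subconnection or quotient of rank one.
\end{proposition}

\begin{proof}
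At each point of $C$, there is a formal coordinate $x$ in which $f-c$ or
$1/f$ is a power of $x$. Holding this power fixed is the same as holding
$x$ fixed. So a deformation of $V$ is a deformation of $f_*V$, and it is
normal for one if and only if it is normal for the other.

Suppose that $f$ separates the type. By (F), a morphism
$f_*V\to f_*V'$ maps each $E_\sigma$ to $E'_\sigma$. It is therefore
linear over $K(C)$, and is a morphism $V\to V'$. Likewise, a deformation
$\delta_f$ of $f_*V$ preserves each $E_\sigma$. On $E_\sigma$ we then
have
$$
[\delta_f,h]=\p_{(f)}\sigma(h)=\sigma(\p_{(f)}h),\qquad h\in K(C)\,.
$$
So $\delta_f$ is a deformation of $V$.

If $V$ is defined over $K'$, then so is $f_*V$. Conversely, suppose that
$f_*V$ is defined over $K'$, and let $\tau\in{\rm Aut}(K/K')$. The
conjugate $\tau V$ has the same type and the same direct image as $V$.
By what we have just proved, the identity map of the direct image is
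linear over $K(C)$. Hence the matrix of multiplication by each
$h\in k(C)$ is fixed by every $\tau$, and so has entries in $K'(f)$.
This defines $V$ and $\nabla$ over $K'$.

Finally, a nonzero element of $E$ has a nonzero component in every
$E_\sigma$. So the exponent of a subconnection of rank one would occur
on every branch. For quotients, we apply the same argument to the dual
connection, which the trace identifies with the direct image of the dual
of $E$.
\end{proof}

\subsection*{The dual system}

Consider a system on $\PP$ whose slopes at infinity are at most one.
Then $A$ is bounded at infinity. Following Adams, Harnad, and Hurtubise
(1990), we write
\begin{equation}
A=S+Q(x-T)^{-1}P\,, \label{real}
\end{equation}
where $S$ acts on $X=K^\ell$, $T$ acts on a second space $Y$ of column
vectors, $P:X\to Y$, and $Q:Y\to X$. For $w\in Y$, we put
$$
\overline w=Q(x-T)^{-1}w\,.
$$
The realization (\ref{real}) is {\em minimal} if the images of the
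$T^jP$ span $Y$ and the $QT^j$ have no common kernel. Equivalently, $Q$
annihilates no right eigenvector of $T$, and $P$ no left eigenvector.
Minimal realizations exist (Kailath 1980, Ch.\ 6). In a minimal
realization, $w\mapsto\overline w$ identifies $Y$ with the $K[x]$-module
generated by the polar parts of the columns of $A$, and $T$ with
multiplication by $x$. So the realization is unique up to isomorphism,
and a morphism of systems extends uniquely to a morphism of
realizations. If the finite poles are simple, then $T$ is
diagonalizable, and the multiplicity of its eigenvalue $c$ is the rank
of the residue at $c$.

The {\em dual} of the system is the connection
\begin{equation}
\nabla_z=\frac{\rd}{\rd z}+T+P(z-S)^{-1}Q\,, \label{dual}
\end{equation}
formed from a minimal realization. The next two lemmas adapt
calculations of Woodhouse (2007) and Yamakawa (2016). They concern
matrices of the form
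\begin{equation}
\Omega=xS_1+\Gamma+Q(x-T)^{-1}T_1P,\qquad
\hat\Omega=zT_1+\Xi+P(z-S)^{-1}S_1Q \label{omegas}
\end{equation}
and the equations
\begin{equation}
\begin{aligned}
&[S,S_1]=0,\qquad[T,T_1]=0,\\
&\p S+S_1+[\Gamma,S]+[S_1,QP]=0,\\
&\p T-T_1+[\Xi,T]+[T_1,PQ]=0,\\
&\p Q+\Gamma Q-Q\Xi+S_1QT-SQT_1=0,\\
&\p P+\Xi P-P\Gamma+T_1PS-TPS_1=0.
\end{aligned} \label{star}
\end{equation}
The substitution
$$
(S,T,Q,P,S_1,T_1,\Gamma,\Xi)\mapsto(-T,S,-P,Q,T_1,-S_1,\Xi,\Gamma)
$$
preserves (\ref{star}), takes the system to its dual, and takes $\Omega$
to $\hat\Omega$.

\begin{lemma}\label{zc}
If (\ref{star}) holds, then $\delta=\p+\Omega$ and
$\hat\delta=\p+\hat\Omega$ are deformations of the system and its dual,
and
\begin{equation}
\delta\,\overline w=-\nabla_x\overline{T_1w}+\overline{\Xi w}+S_1Qw
\qquad\text{whenever }\p w=0\,. \label{deltaw}
\end{equation}
Conversely, if (\ref{real}) is minimal, $[T,T_1]=0$, and $\p+\Omega$ is
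a deformation, then (\ref{star}) holds for some $\Xi$.
\end{lemma}

\begin{proof}
Put $R=(x-T)^{-1}$. By using $xR=1+TR$ and $[T,T_1]=0$, we find that the
left-hand side of (\ref{flat}) is
$$
x[S_1,S]+\bigl(\p S+S_1+[\Gamma,S]+[S_1,QP]\bigr)
+\dot QRP+QR\dot P+QR\dot TRP\,,
$$
where
\begin{align*}
\dot Q&=\p Q+\Gamma Q+S_1QT-SQT_1,\\
\dot P&=\p P-P\Gamma+T_1PS-TPS_1,\\
\dot T&=\p T-T_1+[T_1,PQ]\,.
\end{align*}
The last three equations in (\ref{star}) say that $\dot Q=Q\Xi$,
$\dot P=-\Xi P$, and $\dot T=[T,\Xi]$. Since $R[T,\Xi]R=[R,\Xi]$, we
obtain (\ref{flat}), and the dual equation follows by symmetry.
Similarly,
$$
\delta\,\overline w+\nabla_x\overline{T_1w}
=(S_1Q+\dot QR+QR\dot TR)w=S_1Qw+QR\Xi w\,.
$$

Conversely, suppose that (\ref{flat}) holds. Its polynomial part gives
the two equations for $S$. The remainder says that every $QT^jP$ is
stationary under the variation $(\dot Q,\dot P,\dot T)$. Let $G$ be the
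block column with entries $QT^j$ and let $H$ be the block row with
entries $T^jP$, for $0\leq j<\dim Y$. Then $G$ is injective, $H$ is
surjective, and $\dot GH+G\dot H=0$. So $\dot G=G\Xi$ and
$\dot H=-\Xi H$ for some $\Xi$. The first entries give $\dot Q$ and
$\dot P$. Since $GTH$ is also stationary, $\dot T=[T,\Xi]$.
\end{proof}

\begin{lemma}\label{shape}
If (\ref{real}) is minimal and $\p+\Omega$ is a normal deformation, then
$\Omega$ has the form (\ref{omegas}), with $[T,T_1]=0$.
\end{lemma}

\begin{proof}
Let $L$ be a block at a finite point $c$. If it is logarithmic, put
$\alpha=-\p c$. Otherwise put
$$
\alpha=\frac{\p q}{\rd q/\rd x}-\p c\in K[[\xi]]\,.
$$
In the second case, (\ref{theta}) gives $\nabla_xL=(\rd q/\rd x)L$. So
in both cases $\alpha$ preserves $L$ and $L+\nabla_xL$. The sum of the
quotients $(L+\nabla_xL)/L$ over all the finite blocks is the module of
polar parts that we identified with $Y$. Let $T_1$ be the endomorphism
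of $Y$ induced by $-\alpha$. It commutes with $T$.

The operator $\delta_x-\alpha\nabla_x$ agrees with $\delta_{x-c}+\p q$
on the logarithmic blocks. On the others, the difference is
$-\p q\,(\xi\,\rd q/\rd\xi)^{-1}\theta$, which preserves $L$. By
normality, $\delta_x-\alpha\nabla_x$ therefore preserves the stalk at
$c$. On applying it to a standard basis vector $v$, we see that
$\Omega v$ has the same polar parts as $\overline{T_1Pv}$. At infinity,
$\p q=O(x)$, and so $\Omega=O(x)$.
\end{proof}

\subsection*{Singularities of the dual system}

The exponents of a Fourier transform are given by the stationary phase
formula (see Sabbah 2008). To iterate the construction, we need more
than the exponents. The decomposition must hold for the trivial bundle
in (\ref{dual}) itself, and it must respect normality, even when there
are resonances. So we give a direct proof.

\begin{proposition}\label{dualprop}
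Consider systems of a given type on $\PP$ that are logarithmic at all
finite points and have slopes at most one at infinity. Suppose that they
have no subconnection or quotient of rank one. Then their duals are
systems of a common type, with the following blocks.
\begin{itemize}
\item At $z=\infty$, blocks of index one with exponents $-cz$, where $c$
runs over the finite poles of $A$.
\item For each block at $x=\infty$ with index $e$ and exponent $sx+q_1$,
where $q_1$ has a pole of order $n$ in $\xi$ and $0<n<e$, a block at
$z=s$ with index $e-n$ and slope $n/(e-n)$.
\item A logarithmic block at each point $z=s$ for which $s$ is the
coefficient of $x$ in an exponent at $x=\infty$.
\end{itemize}
On these systems, duality is an embedding.
\end{proposition}

We begin with a single block. The device of extracting a root of an
operator is taken from Graham-Squire (2013).

\begin{lemma}\label{legendre}
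Let $L$ be a block as in the second item. Put $\zeta=-\nabla_x-s$, and
let $\nabla_z$ be multiplication by $x$. With $z-s$ acting as $\zeta$,
the module $L$ is a block at $z=s$ of index $e-n$. Its exponent $\hat q$
has a pole of order $n$, depends only on $e$ and $q_1$, and is defined
over $k$. The operator $\p\hat q-\p q_1$ preserves $L$.
\end{lemma}

\begin{proof}
Put $d=e-n$. With $x=\xi^{-e}$, we have
$$
\zeta=\zeta_0+e^{-1}\xi^e\theta,\qquad\zeta_0=\rd q_1/\rd x\,,
$$
where $\zeta_0$ has a zero of order $d$. Let $\cR$ be the ring of series
$\sum_{j\geq0}\xi^jp_j(\theta)$, where the $p_j$s are polynomials and
$\theta\xi=\xi(\theta+1)$. It acts on $L$.

Choose $\eta_0=\gamma\xi+\cdots\in k[[\xi]]$ with $\eta_0^d=\zeta_0$. If
$\eta\in\gamma\xi+\xi^2\cR$, then
\begin{equation}
\sum_{i=0}^{d-1}\eta^{d-1-i}\,\xi^jp(\theta)\,\eta^i\equiv
\gamma^{d-1}\xi^{j+d-1}\sum_{i=0}^{d-1}p(\theta+i)
\pmod{\xi^{j+d}\cR}\,. \label{lead}
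\end{equation}
The map $p\mapsto\sum_ip(\theta+i)$ is a bijection on polynomials. Since
$\zeta-\eta_0^d\in\xi^{d+n}\cR$, we can therefore solve $\eta^d=\zeta$
order by order, with
$$
\eta\in\eta_0(1+\xi^n\cR)\,.
$$
Then $\eta^jL=\xi^jL$ for all $j$, so $L$ is free of finite rank over
$K[[\eta]]$. Eqn (\ref{lead}) also shows that
$\sum_i\eta^{d-1-i}W\eta^i=1$ has at most one solution
$W\in\cR[\xi^{-1}]$. Because $[x,\zeta]=1$, both $[x,\eta]$ and
$d^{-1}\eta^{1-d}$ are solutions. So they are equal, and $\nabla_z$ is a
connection over $K((\eta))$.

If a Laurent series $h$ has a pole of order at most $j$, then
\begin{equation}
h(\eta)-h(\eta_0)\in\xi^{n-j}\cR\,. \label{est}
\end{equation}
Define $\hat q$ by the Legendre transformation
$\hat q(\eta_0)=q_1-\zeta_0x$. The leading term on the right is $1-n/e$
times that of $q_1$, so $\hat q$ has a pole of order $n$. By
differentiating the definition with respect to $\xi$, and by applying
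$\p$ with $\xi$ fixed, we obtain
$$
\frac{\rd\hat q}{\rd z}(\eta_0)=-x,\qquad(\p\hat q)(\eta_0)=\p q_1\,.
$$
These series have poles of order $e$ and at most $n$, respectively. So
(\ref{est}) gives
$$
\zeta\Bigl(\nabla_z+\frac{\rd\hat q}{\rd z}(\eta)\Bigr)\in\cR,\qquad
(\p\hat q)(\eta)-\p q_1\in\cR\,.
$$
The first is the block condition and the second is the final assertion.
\end{proof}

Now put $\Lambda=K[[x^{-1}]]^\ell$ and $N=\Lambda[x]$, and let $z$ act
on $N$ as $-\nabla_x$. For $v\in X$ and $w\in Y$, we have
$\overline w\in x^{-1}\Lambda$ and
\begin{equation}
zv=Sv+\overline{Pv},\qquad x\overline w=\overline{Tw}+Qw\,. \label{rel}
\end{equation}
Fix $s$, and put $\zeta=z-s$. Among the blocks of $\Lambda$ with
exponents $sx+q_1$, let $\Lambda_0$ be the sum of those in which $q_1$
has no pole, and let $\Lambda_1$ be the sum of those with $0<n<e$. Put
$N_1=\Lambda_1[x]$, and let $\pi:N\to N_1$ be the projection along the
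other blocks.

On $\Lambda/x^{-1}\Lambda=X$, the operator $z$ acts as $S$. The formula
for $\zeta$ in the last proof shows that the generalized eigenspace of
$S$ for the eigenvalue $s$ is $X_0\oplus X_1$, where
$X_i=\Lambda_i/x^{-1}\Lambda_i$, and that $S=s$ on $X_0$. In particular,
the eigenvalues of $S$ are the numbers $s$ in Proposition
\ref{dualprop}.

The completed stalk of the dual at $z=s$ is $M=K[[\zeta]]\otimes Y$. By
Lemma \ref{legendre}, $N_1$ is a vector space over $K((\zeta))$ with
connection $\nabla_z=x$. We define a $K((\zeta))$-linear map by
$$
\phi:M[\zeta^{-1}]\to N_1,\qquad\phi(w)=\pi\overline w\quad(w\in Y)\,.
$$
Put $\iota v=P(z-S)^{-1}v$. The first relation in (\ref{rel}) gives
$\phi(\iota v)=\pi v$, and the second then shows that $\phi$ is
horizontal. Also $\phi(M)\subset x^{-1}\Lambda_1$.

\begin{lemma}\label{split}
The map $\phi$ has a horizontal $K((\zeta))$-linear right inverse $\psi$
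such that $\psi(x^{-1}\Lambda_1)\subset M$. Hence
$$
M=M_0\oplus\psi(x^{-1}\Lambda_1),\qquad M_0=M\cap\ker\phi\,.
$$
\end{lemma}

\begin{proof}
For $u\in N$, let $\langle u\rangle$ be the coefficient of $x^{-1}$, let
$\Pi u$ be the polynomial part, and put
$\rho(u)=\langle(x-T)^{-1}Pu\rangle$. Then
\begin{equation}
\rho(xu)=T\rho(u)+P\langle u\rangle,\qquad
\langle zu\rangle=S\langle u\rangle+Q\rho(u),\qquad
[\zeta,\Pi]u=\overline{\rho(u)}\,. \label{three}
\end{equation}
To check the third, note that $[\zeta,\Pi]=[A,\Pi]$. Both sides vanish
on $x^{-1}\Lambda$, and both send $x^jv$ to $\overline{T^jPv}$ when
$j\geq0$. For $u\in N_1$, put
$$
\psi(u)=\sum_{j\in\mathbb Z}\zeta^j\otimes\rho(\zeta^{-j-1}u),\qquad
\chi(u)=\sum_{j\in\mathbb Z}\zeta^j\otimes\langle\zeta^{-j-1}u\rangle\,.
$$
These are Laurent series, because $\zeta^iu\to0$ as $i\to\infty$. The
two maps are continuous and commute with $\zeta$, so they are linear
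over $K((\zeta))$. If $u\in x^{-1}\Lambda_1$, then $\psi(u)$ has no
negative terms.

The second identity in (\ref{three}) gives $(z-S)\chi=Q\psi$. Since
$\zeta^{-j-1}x=x\zeta^{-j-1}+(j+1)\zeta^{-j-2}$, the first gives
$$
\psi(xu)=\frac{\rd}{\rd z}\psi(u)+T\psi(u)+P\chi(u)=\nabla_z\psi(u)\,.
$$
The third gives
$$
\phi\psi(u)=\sum_j(u_{j+1}-u_j),\qquad u_j=\zeta^j\pi\Pi\zeta^{-j}u\,.
$$
Now $u_j=0$ for large negative $j$, while
$u-u_j\in\zeta^jx^{-1}\Lambda_1$ tends to zero as $j\to\infty$.
Therefore $\phi\psi(u)=u$.
\end{proof}

We can now prove Proposition \ref{dualprop}. An eigenvector of $S$
annihilated by $P$ would span a subconnection of rank one, and a left
eigenvector annihilated by $Q$ would give a quotient of rank one. So the
realization (\ref{dual}) is minimal, as well as (\ref{real}). Morphisms
on either side are therefore the same as morphisms of realizations. This
proves (i), and (iii) follows by taking minimal realizations over $K'$.

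Choose the basis of $Y$ so that $T$ is diagonal. By the standard
splitting lemma, a formal gauge transformation $1+O(z^{-1})$ decomposes
(\ref{dual}) according to the eigenvalues of $T$. This gives the blocks
at $z=\infty$. At $z=s$, the summand $\psi(x^{-1}\Lambda_1)$ is a sum of
blocks of the stated kind, by Lemma \ref{legendre}. To deal with $M_0$,
we put
$$
\nu(l)={\rm res}_{z=s}\,(z-S)^{-1}Ql\in X_0\oplus X_1,\qquad l\in M\,.
$$
Then $(z-S)^{-1}Ql$ and $(z-S)^{-1}\nu(l)$ have the same polar part at
$s$, and so
\begin{equation}
\nabla_zl\equiv\iota\nu(l)\pmod M\,. \label{polar}
\end{equation}
If $l\in M_0$, then on applying $\phi$ we get
$\pi\nu(l)\in x^{-1}\Lambda_1$; that is, $\nu(l)\in X_0$. Hence
$\iota\nu(l)=\zeta^{-1}P\nu(l)$, and $M_0$ is logarithmic.

We shall also need that $\nu(M_0)=X_0$. By minimality, $\nu$ maps $M$
onto $X_0\oplus X_1$, and $\iota$ maps this space injectively into
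$M[\zeta^{-1}]/M$. Suppose that $\nu(l)\in X_0$. By (\ref{polar}),
$x\phi(l)\in x^{-1}\Lambda_1$, so $\nabla_z\psi\phi(l)\in M$. By
(\ref{polar}) again, $\nu(\psi\phi(l))=0$. So $l-\psi\phi(l)\in M_0$ has
the same image under $\nu$ as $l$.

It remains to compare deformations. Suppose that one of the two systems
has a normal deformation. Lemmas \ref{zc} and \ref{shape}, applied to
that system, give a solution of (\ref{star}). We then have deformations
$\delta$ and $\hat\delta$ of both, and must show that one is normal if
and only if the other is.

At the finite points, $\delta$ is normal exactly when
$Q(x-T)^{-1}(T_1-\p T)P=0$. By minimality, this means that $T_1=\p T$,
which is also the condition for $\hat\delta$ to be normal at
$z=\infty$.

By (F), $\delta$ preserves $N_1$ and $\Lambda_0[x]$ for each $s$, and
$\hat\delta$ preserves $\psi(N_1)$ and $\ker\phi$. So normality at
$x=\infty$ and at $z=s$ can be tested on each summand separately. We
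have $\phi\hat\delta=\delta\phi$. Indeed this holds on the standard
basis of $Y$ by (\ref{deltaw}), and it extends by continuity since both
deformations commute with $z$. Under $\phi$, therefore, the operator
that tests normality on $\psi(x^{-1}\Lambda_1)$ becomes
$$
\delta+x\,\p s+\p\hat q\,.
$$
By Lemma \ref{legendre}, this preserves $x^{-1}\Lambda_1$ if and only if
$\delta+x\,\p s+\p q_1$ does, which is the condition of normality on
$\Lambda_1$.

Finally, $x^{-1}\delta$ acts on $\Lambda/x^{-1}\Lambda$ as $S_1$. So
$\delta+x\,\p s$ preserves $\Lambda_0$ if and only if
$(S_1+\p s)X_0=0$. On the dual side, since $S_1$ commutes with $S$,
$$
(\hat\delta+(\p s)\nabla_z)l\equiv\iota\bigl((S_1+\p s)\nu(l)\bigr)
\pmod M\,.
$$
As $\nu(M_0)=X_0$, normality on $M_0$ is the same condition. This
completes the proof of Proposition \ref{dualprop}.

\subsection*{Reduction to Poincar\'e rank one}

We first pass from $C$ to the sphere. Choose $f\in k(C)$ with only
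simple poles, none of them in $Z$, and choose $h\in k(C)$ with distinct
finite values at these poles. After a twist by $fh$, the only exponent
on the branch at a pole $p$ is $h(p)f$. So $f$ separates the twisted
type, and $f_*$ is an embedding by Proposition \ref{push}.

Now take a type on $\PP$. Let $\Sigma$ be a finite set of points,
defined over $k$, that contains every point at which a listed exponent
has a pole. Let $r$ be a positive integer, not less than any slope, with
$r|\Sigma|\geq2$. Let $f\in k(x)$ have a pole of order $r$ at each point
of $\Sigma$, and no other pole. At $p\in\Sigma$, choose a formal
coordinate $x_p$ with $f=x_p^{-r}$.

We twist by a rational function with polar part
$\gamma_px_p^{-r}+\gamma_p'x_p^{1-r}$ at each $p\in\Sigma$, and no other
pole. The second term is omitted if $r=1$. Each exponent at $p$ then has
the form $sf+q_1$, where $q_1$ has slope less than $r$. By avoiding
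finitely many hyperplanes, we can choose the constants
$\gamma_p,\gamma_p'\in\C$ so that:
\begin{itemize}
\item no value of $s$ occurs at two different points of $\Sigma$;
\item if $r\geq2$, then the coefficients of $x_p^{1-r}$ in the exponents
at $p$ are nonzero, and no ratio of two of them is an $r$th root of
unity other than $1$.
\end{itemize}
The branches at $p$ are given by $x_p=\omega f^{-1/r}$, with
$\omega^r=1$. The first condition distinguishes the exponents on
branches at different points, and the second those on different branches
at one point. So $f$ separates the twisted type.

The direct image is logarithmic at the finite points and has slopes at
most one at infinity. It has no subconnection or quotient of rank one,
since $\deg f\geq2$. So we can apply Proposition \ref{dualprop}. We call
the composite of the twist, the direct image, and duality a {\em step}
of order $r$. Every step is an embedding.

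\begin{lemma}\label{descent}
A finite sequence of steps leads to a type that is logarithmic at all
finite points, and has only blocks of index one and slope at most one at
infinity.
\end{lemma}

\begin{proof}
Let $I=\sum(e-1)$, where the sum is over all the pairs listed in the
type. The new blocks at $z=\infty$ and the new logarithmic blocks have
index one and slope at most one. Every other new pair comes from a pair
$(e,sf+q_1)$ at a point of $\Sigma$. If $q_1$ has a pole of order $n>0$
in $\xi$, then the new index is $re-n$ and the new slope is $n/(re-n)$.
If $n=0$, then the block is absorbed in a logarithmic block.

Suppose that $r\geq2$. Our choice of twist ensures that $n\geq(r-1)e$.
So the new index is at most $e$, and when it is equal to $e$ the new
slope is $r-1$. Therefore either $I$ decreases, or else $I$ is unchanged
and the next step can be taken with order $r-1$.

Suppose that $r=1$. Then each pair is either absorbed or has its index
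reduced. So either $I$ decreases, or every index was equal to one. In
the second case $n=0$ throughout, and the new type has the required
form.

The lemma follows by induction on $(I,r)$ in lexicographic order.
\end{proof}

Two further steps prove Proposition \ref{main}. In the first, we take
$$
\Sigma=\{\infty\},\qquad r=2,\qquad f=x^2,\qquad\gamma_\infty=0\,.
$$
Every twisted exponent at infinity has $s=0$, $e=1$, and $n=1$. So the
new system has poles only at $0$ and $\infty$, with blocks of index one
and slope at most one. Let $m$ be its rank. In the second, we take
$$
\Sigma=\{0,\infty\},\qquad r=1,\qquad f=\tfrac12(x+x^{-1})\,.
$$
The only finite poles of the direct image are the critical values
$\pm1$. The connection upstairs is holomorphic at the critical points.
If $v$ runs over a horizontal frame there, and $f\mp1=\xi^2$, then the
sections $v$ and $\xi v$ form a frame of the direct image. Hence the
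residue of $\nabla$ at each of $\pm1$ is diagonalizable, with eigenvalues
$0$ and $\frac12$, each of multiplicity $m$. It follows that $T$ is
diagonalizable, with eigenvalues $\pm1$, each of multiplicity $m$.

Since $n=0$ in every block at infinity, $S$ is also diagonalizable.
Write $S=\sum\lambda_iE_i$, where the $E_i$s are its spectral
projections. The $\lambda_i$s are the numbers $s$; they lie in $k$ and
depend only on the type and on our choices. The dual system
(\ref{dual}) is now (\ref{target}), with
$$
J=-T,\qquad A_i=-PE_iQ\,.
$$
Its exponents at infinity are $\pm x$, which are annihilated by $\p$. So
a deformation is normal if and only if
\begin{equation}
\Omega=\Gamma+\sum_i\frac{A_i\,\p\lambda_i}{x-\lambda_i}\,, \label{omj}
\end{equation}
with $\Gamma$ independent of $x$. The value of (\ref{flat}) at infinity
and its residues are then (\ref{jmms}). This proves Proposition
\ref{main}.

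For an unramified problem on the sphere with greatest Poincar\'e rank
$r\geq1$, and in particular for that of Jimbo, Miwa, and Ueno, the whole
reduction takes $r+2$ steps.

\subsection*{Other forms of the deformation equations}

To prove Proposition \ref{forms}(a), we stop just before the last
duality. The system at that stage has the stated form, with $a=-S$, in a
basis in which $S$ is diagonal. Its finite poles are fixed, so a
deformation is normal exactly when $\Omega=z\,\p a+\beta$. Substitution
in (\ref{flat}) gives the stated equations.

For part (b), we translate $x$ in (\ref{target}) so that no $\lambda_i$
vanishes, and then replace $x$ by $1/x$. With $\mu_i=1/\lambda_i$, the
coefficient matrix becomes
$$
A=-\frac J{x^2}-\frac{\sum A_i}{x}+\sum_i\frac{A_i}{x-\mu_i}
=Q(x-a)^{-1}P\,.
$$
We can choose the minimal realization so that $a$ is the direct sum of a
diagonal matrix, with eigenvalues among the $\mu_i$s, and a part
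belonging to $x=0$. That part is
$$
a_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
Q_0=\begin{pmatrix}1&0\end{pmatrix},\qquad
P_0=-\begin{pmatrix}\sum A_i\\J\end{pmatrix},
$$
where the entries are $2m\times2m$ blocks. So $Q$ is surjective and $P$
is injective. Put $b=PQ$. Since $QP$ is the sum of the residues,
$b^2=0$.

A linear map $g$ that intertwines $(a,b)$ with another such pair
$(a',b')$ satisfies $gP=P'h$ and $hQ=Q'g$ for a unique $h$, and then
$hA=A'h$. This gives (i), and (iii) follows by factorizing $b$ over
$K'$.

In the new coordinate, after a change in $\Gamma$, eqn (\ref{omj}) reads
$\Omega=\Gamma+Q(x-a)^{-1}(\p a)P$. By Lemma \ref{zc}, with $S=S_1=0$,
this is a deformation if and only if
\begin{equation}
\p Q+\Gamma Q=Q\beta,\qquad\p P+\beta P=P\Gamma,\qquad
[\beta,a]=[b,\p a] \label{pq}
\end{equation}
for some $\beta$. These equations imply (\ref{weq}). Conversely,
(\ref{weq}) gives
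$$
(\p P+\beta P)Q=P(Q\beta-\p Q)\,.
$$
As $P$ is injective and $Q$ is surjective, there is a $\Gamma$ that
satisfies (\ref{pq}). This completes the proof of Proposition
\ref{forms}.

\medbreak\noindent{\bf Example.}
The second Painlev\'e equation $w''=2w^3+tw+\frac12-\kappa$ is the
deformation equation of
\begin{equation}
A=\begin{pmatrix}x^2+v+\frac12t&x-w\\
-2(vx+vw+\kappa)&-x^2-v-\frac12t\end{pmatrix},\qquad
v=w'-w^2-\tfrac12t \label{pii}
\end{equation}
(Jimbo and Miwa 1981). The exponents are $\pm f$, where
$f=\frac13x^3+\frac12tx$. Because they are proportional, the direct
image under $f$ already has the form (\ref{target}), and we can see
directly how $t$ turns into the position of a pole.

The constant vectors of the direct image are the polynomials $h(x)$ of
degree at most two with values in $K^2$. Its coefficient matrix sends
$h$ to $(Ah-h')/f'$, where the prime now denotes $\rd/\rd x$. Let $c$
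run over the two roots of $f'=x^2+\frac12t$. Since
$f-f(c)=\frac13(x-c)^2(x+2c)$, partial fractions give
$$
\frac{Ah-h'}{f'}=Jh+\sum_c\frac{A_ch}{f-f(c)},\qquad
A_ch=\frac{(x-c)(x+2c)}{6c}\bigl(A(c)h(c)-h'(c)\bigr),
$$
where $Jh$ is the polynomial part of $Ah/f'$. From (\ref{pii}),
$(A/f')^2=1+O(x^{-3})$, and hence $J^2=1$. By the first assertion of
Proposition \ref{push}, every solution of the second Painlev\'e equation
gives a $6\times6$ solution of (\ref{jmms}), in a basis that
diagonalizes $J$. The two poles are at $\pm\frac23(-t/2)^{3/2}$. $\Box$

\subsection*{The irregular singularity cannot be removed}

Take $k$ to be the algebraic closure of $\C(t)$, take $K$ to be the
algebraic closure of the field of meromorphic functions on the
$t$-plane, and put $\p=\rd/\rd t$. The following is a variant, for one
deformation parameter, of Cousin's (2017) theorem on finite braid group
orbits. Over a curve, no hypothesis on the monodromy or the residues is
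needed.

\begin{lemma}\label{alg}
A solution over $K$ of (\ref{jmms}) with $J=0$ and $\lambda_i\in k$ is
conjugate to one defined over $k$.
\end{lemma}

\begin{proof}
Let $B$ be a connected finite cover of the complement of a finite set in
the $t$-plane, on which the $\lambda_i$s are regular and distinct. Let
$D\subset B\times\PP$ be the union of their graphs and
$B\times\{\infty\}$. Outside a discrete subset of $B$, the matrices
$A_i$ and $\Gamma$ have finitely many holomorphic branches. Each branch
gives a flat connection
$$
\rd-\sum A_i\,\rd\log(x-\lambda_i)+\Gamma\,\rd t\,,
$$
which is logarithmic along $D$.

Over a contractible base, a logarithmic connection on one fibre extends
to a bundle with a flat logarithmic connection, uniquely up to
isomorphism (Malgrange 1983, Th\'eor\`eme 2.1). Let $\cV$ be the
extension, over the universal cover of $B$, of our system at a generic
point $t_0$. By uniqueness, the restriction of $\cV$ to the fibre over
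any lift of $t_0$ is isomorphic to one of the branches at $t_0$. So the
isomorphism class of $\cV$ is fixed by a subgroup of finite index in
$\pi_1(B)$. This subgroup is free, so we can lift its action to $\cV$ by
choosing an isomorphism for each generator. After replacing $B$ by a
finite cover, we may therefore suppose that $\cV$ is defined on
$B\times\PP$.

Let $\overline B$ be the smooth completion of $B$, and blow up points
over $\overline B\setminus B$ until the closure of $D$ and the boundary
fibres have normal crossings. By Deligne (1970), there is an algebraic
flat logarithmic connection $\cV_0$ on this surface with the same
monodromy as $\cV$. Both connections are regular along $D$, so
$$
\cV_0(-jD)\subset\cV\subset\cV_0(jD)
$$
over $B$, for some $j$. Regard $\cV_0(jD)/\cV_0(-jD)$ as an algebraic
vector bundle on $B$. It has a connection, given by differentiating with
$x-\lambda_i$ or $1/x$ held fixed, and $\cV$ determines a horizontal
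subbundle of it.

This connection has regular singularities. Indeed, near a boundary point
of the graph of $\lambda_i$, the surface has coordinates $\tau$ and
$(x-\lambda_i)/\tau^n$, where $\tau$ is a coordinate on $\overline B$.
In these coordinates, the vector field $\tau\,\p/\p\tau$ with
$x-\lambda_i$ held fixed is logarithmic. The same holds at $x=\infty$.
A horizontal subbundle of a regular connection is algebraic (Deligne
1970). Hence $\cV$ is algebraic.

It is trivial on the fibre over $t_0$, and therefore on the generic
fibre. In an algebraic frame, its residues $A_i^0$ are defined over $k$,
and they are simultaneously conjugate to the $A_i$s for each $t$ near
$t_0$. The equations $gA_i=A_i^0g$ are linear in $g$, so they have an
invertible solution over $K$.
\end{proof}

The same conclusion holds for a solution of (\ref{weq}) in which
$a=\sum\lambda_iE_i$ is diagonal, with entries in $k$. We can add a
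constant multiple of the identity to $b$ to make it invertible. Then
(\ref{pq}) holds with $Q=1$, $P=b$, and $\Gamma=\beta$. So the matrices
$A_i=E_ib$ satisfy (\ref{jmms}) with $J=0$, and they determine
$b=\sum A_i$ and $a=\sum\lambda_iA_ib^{-1}$.

Proposition \ref{sharp} now follows. Let $w$ be a transcendental
solution of the second Painlev\'e equation. It is meromorphic in the
plane, so (\ref{pii}) is a system over $K$ that satisfies the deformation
equations, and its type is defined over $k$. If (ii) and (iii) held with
$J=0$ or with $a_0=0$, then (\ref{pii}) would be conjugate to a matrix
over $k$. We could diagonalize its leading coefficient over $k$, leaving
only the freedom of conjugation by diagonal matrices. The zero $x=w$ of
the upper right entry would then lie in $k$, which is a contradiction.

\subsection*{Appendix}

We show here that the conditions in Definitions 1 and 2 are only a
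choice of gauge. Suppose that a family of meromorphic connections over
$\cD$ extends to a flat meromorphic connection on the total space, so
that $E$ carries commuting deformations, one for each coordinate vector
field. We claim that, over a suitable open subset of $\cD$, there is a
system with $E$ as its space of rational sections for which these
deformations are all normal. It may have additional apparent
singularities.

At all but finitely many points of $C$, the connection and the
deformations are holomorphic in a fixed basis of $E$. We use this basis
to define $V$ there. At each remaining point, the Turrittin--Levelt
theorem (Levelt 1975; see also Sabbah 2008) decomposes the completion of
$E$ into vector spaces over fields $K((\xi))$, with exponents $q$ whose
conjugates are all distinct. Each summand has a basis in which
$$
\theta=\xi\frac{\rd}{\rd\xi}+\Theta\,,
$$
where $\Theta$ is independent of $\xi$ and no two of its eigenvalues
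differ by a nonzero integer. We take the blocks to be the spans of these
bases.

As in the proof of Proposition \ref{push}, it follows from (F) that
$\delta_x$ preserves each summand and obeys the Leibniz rule over
$K((\xi))$. So $\delta_x+\p q=\p+\sum W_j\xi^j$ for some matrices $W_j$.
This operator commutes with $\theta$, which gives
$jW_j+[\Theta,W_j]=0$ for $j\neq0$. Hence $W_j=0$ for $j\neq0$, and the
deformations are normal.

It remains to remove the cohomology. Suppose that $V$ has a nonzero
section. Choose an ordinary point $p$, defined over $k$, at which the
section does not vanish. The deformations give a flat connection over
$\cD$ on the fibre $V_p$. After shrinking $\cD$, we can choose a
horizontal hyperplane in $V_p$ that does not contain the value of the
section. Replace $V$ by the sheaf of sections whose value at $p$ lies in
this hyperplane. The new stalk is a logarithmic block, and the
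deformations remain normal. The dimension of $H^0$ falls by one, and by
the Riemann--Roch theorem that of $H^1$ is unchanged. By Serre duality,
the same modification of $V^*$ reduces $H^1(V)$ and leaves $H^0(V)$
unchanged. After finitely many modifications, both vanish.

\subsection*{References}

\setlength{\parindent}{0in}
\setlength{\parskip}{0.1in}

Adams, M.R., Harnad, J., and Hurtubise, J. (1990). Dual moment maps into
loop algebras. {\em Lett.\ Math.\ Phys.} {\bf 20}, 299--308.

Alameddine, M., and Marchal, O. (2024). Explicit Hamiltonian
representations of meromorphic connections and duality from different
perspectives: a case study. arXiv:2406.19187.

Arinkin, D. (2010). Rigid irregular connections on $\PP$.
{\em Compos.\ Math.} {\bf 146}, 1323--1338.

Boalch, P. (2012). Simply-laced isomonodromy systems.
{\em Publ.\ Math.\ IH\'ES} {\bf 116}, 1--68.

Cousin, G. (2017). Algebraic isomonodromic deformations of logarithmic
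connections on the Riemann sphere and finite braid group orbits on
character varieties. {\em Math.\ Ann.} {\bf 367}, 965--1005.

Deligne, P. (1970). {\em \'Equations diff\'erentielles \`a points
singuliers r\'eguliers}. Lecture Notes in Mathematics, 163. Springer,
Berlin.

Diarra, K., and Loray, F. (2015). Ramified covers and tame isomonodromic
solutions on curves. arXiv:1412.8196.

Dou\c{c}ot, J. (2021). Diagrams and irregular connections on the Riemann
sphere. arXiv:2107.02516.

Dubrovin, B. (1996). Geometry of 2D topological field theories. In:
{\em Integrable systems and quantum groups}. Lecture Notes in
Mathematics, 1620. Springer, Berlin.

Eper, M., and Szab\'o, S. (2025). Rank three representations of
Painlev\'e systems: II. de Rham structure, Fourier--Laplace
transformation. arXiv:2512.24083.

Graham-Squire, A. (2013). Calculation of local formal Fourier
transforms. {\em Ark.\ Mat.} {\bf 51}, 71--84.

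Harnad, J. (1994). Dual isomonodromic deformations and moment maps to
loop algebras. {\em Comm.\ Math.\ Phys.} {\bf 166}, 337--365.

Jimbo, M., and Miwa, T. (1981). Monodromy preserving deformation of
linear ordinary differential equations with rational coefficients. II.
{\em Physica} {\bf 2D}, 407--448.

Jimbo, M., Miwa, T., M\^ori, Y., and Sato, M. (1980). Density matrix of
an impenetrable Bose gas and the fifth Painlev\'e transcendent.
{\em Physica} {\bf 1D}, 80--158.

Jimbo, M., Miwa, T., and Ueno, K. (1981). Monodromy preserving
deformation of linear ordinary differential equations with rational
coefficients. I. {\em Physica} {\bf 2D}, 306--352.

Kailath, T. (1980). {\em Linear systems}. Prentice-Hall, Englewood
Cliffs.

Kawakami, H., and Mano, T. (2019). Regular flat structure and
generalized Okubo system. {\em Comm.\ Math.\ Phys.} {\bf 369}, 403--431.

Levelt, A.H.M. (1975). Jordan decomposition for a class of singular
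differential operators. {\em Ark.\ Mat.} {\bf 13}, 1--27.

Lutz, D.A. (1972). On the reduction of rank of linear differential
systems. {\em Pacific J.\ Math.} {\bf 42}, 153--164.

Malgrange, B. (1983). Sur les d\'eformations isomonodromiques. I.
Singularit\'es r\'eguli\`eres. In: {\em Math\'ematique et physique}.
Progress in Mathematics, 37. Birkh\"auser, Boston.

Sabbah, C. (2008). An explicit stationary phase formula for the local
formal Fourier--Laplace transform. {\em Contemp.\ Math.} {\bf 474},
309--330.

Turrittin, H.L. (1963). Reducing the rank of ordinary differential
equations. {\em Duke Math.\ J.} {\bf 30}, 271--274.

Woodhouse, N.M.J. (2007). Duality for the general isomonodromy problem.
{\em J.\ Geom.\ Phys.} {\bf 57}, 1147--1170.

Yamakawa, D. (2011). Middle convolution and Harnad duality.
{\em Math.\ Ann.} {\bf 349}, 215--262.

Yamakawa, D. (2016). Fourier--Laplace transform and isomonodromic
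deformations. {\em Funkcial.\ Ekvac.} {\bf 59}, 315--349.

\end{document}
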